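\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\I}{{\cal I}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgn}{\mathop{\rm sign}}
\newcommand{\statement}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{The value of surprise and of performance in the evolution of modulated learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modulation of Hebbian learning by surprise is expected to evolve before modulation by performance. The best learning curves at the two ends of this path are known. We determine the intermediate stage for the online perceptron, through bounds valid for every modulation function of label and field, and rules that attain them. For monotone teachers that are smooth or have a noise floor, the number of examples needed with surprise alone is, up to constant factors, the geometric mean of the numbers needed with neither variable and with both. Under output noise the three stages have learning exponents $1/2$, $2/3$ and $1$, and no annealing of a fixed modulation function gives the optimal rate. Exact coefficients are found for smooth teachers and for flip probabilities above $0.11$. Without noise, AdaTron is shown to be asymptotically the best fixed rule. Some consequences for time ordering are discussed.
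\end{abstract}

\section{Introduction}

\subsection{Evolution and Learning Curves}

A learning system can be improved by letting it measure more about its own situation. Simple models allow one to calculate what each measurement is worth, and so to ask in which order the measuring devices could have been selected.

Caticha and Kinouchi (1997) raised this question for a perceptron whose Hebbian updates are modulated by a pool of visible variables. The candidates are the label $\xi$, the student's field $h$, which together with $\xi$ measures surprise, and the overlap $\rho$ with the teacher, which measures performance. For the best generalization ability ${\cal Q}$ of each pool they gave the ordering
\begin{equation}
{\cal Q}(\xi)={\cal Q}(\xi,\rho)<{\cal Q}(\xi,h)<{\cal Q}(\xi,h,\rho),
\label{order}
\end{equation}
and inferred that surprise should appear before performance. This sequence was later observed in genetic programming experiments (Neirotti and Caticha 2003; see also Caticha and Neirotti 2006).

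Both ends of (\ref{order}) are well understood. Let $\alpha$ be the number of examples per weight. Hebb's rule has an error of order $\alpha^{-1/2}$ (Vallet 1989), which knowledge of $\rho$ does not improve (Copelli, Kinouchi and Caticha 1996). The fully modulated rule has an error of order $1/\alpha$ (Kinouchi and Caticha 1992), also under output noise (Biehl, Riegler and Stechert 1995), and the method extends to other statistical models (Van den Broeck and Reimann 1996, Opper 1996).

Between the ends, what is known concerns particular algorithms. These include the perceptron and AdaTron rules and their annealed versions (Biehl and Riegler 1994, Barkai, Seung and Sompolinsky 1995, Inoue and Nishimori 1997, Mace and Coolen 1998) and, recently, online softmax training (K\"uhn, Thelge and Rosenow 2026). For noiseless data, Neirotti and Caticha (2003) remark that surprise already gives $1/\alpha$ and that performance lowers the coefficient. We know of no earlier determination of ${\cal Q}(\xi,h)$, nor of a lower bound separating all rules of that pool from the full optimum. The usual variational method does not supply one. It maximizes the gain at each instant, and the maximizer depends on $\rho$.

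\subsection{Learning with Surprise but without Performance}

We optimize instead over whole trajectories. Let $T_{\cal V}$ be the least $\alpha$ with which the pool ${\cal V}$ reaches a given small error. Our main result, for the noisy teachers defined in section 2.1, is
\begin{equation}
\frac{T_{\xi}}{T_{\xi,h}}\asymp\frac{T_{\xi,h}}{T_{\xi,h,\rho}}\asymp\sqrt{\I},
\label{law}
\end{equation}
where $\I$ is the Fisher information of a label at the target accuracy and $\asymp$ means equality up to constant factors. Thus the two evolutionary steps are worth the same factor in learning time.

If labels are inverted with probability $0<\chi<1/2$, the inequalities (\ref{order}) become inequalities between exponents. The smallest errors attainable with $\alpha$ examples per weight are asymptotically
\[
\begin{array}{c|c|c}
(\xi)\ \mbox{or}\ (\xi,\rho)&(\xi,h)&(\xi,h,\rho)\\ \hline
\rule{0pt}{22pt}\dfrac{1}{(1-2\chi)\sqrt{2\pi\alpha}}&
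\dfrac{1}{\pi I_\chi^{1/3}\alpha^{2/3}}&
\dfrac{2}{\pi I_\chi\,\alpha}
\end{array}
\]
with $I_\chi$ given in (\ref{Ichi}). The middle entry is new. Its exponent is proved for every such $\chi$, and its coefficient for $\chi\ge0.11$.

The reason for (\ref{law}) is that a rule blind to performance can lower its effective learning rate only by making its weights grow. The updates that make them grow also add noise, and so compete with the updates that turn them towards the teacher.

We also find the exact efficiency of the intermediate stage for smooth teachers, the rates that a single rule can sustain with and without annealing, and the best fixed rule in the absence of noise.

\section{Optimal Learning at the Intermediate Stage}

\subsection{Modulated Hebbian Dynamics}

The inputs ${\bf S}$ are independent standard Gaussian vectors in $N$ dimensions. The teacher ${\bf B}$ has unit length and the student ${\bf J}$ has length $J$. Their fields are $b={\bf B}\cdot{\bf S}$ and $h={\bf J}\cdot{\bf S}/J$. The label $\xi=\pm1$ has conditional mean $g(b)$, where $g$ is nondecreasing and not constant. Two classes of noisy teachers will be considered.
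\begin{itemize}
\item The teacher has a {\it noise floor} if $\kappa=\sup|g|<1$. Output noise is the case $g=\kappa\sgn b$, with $\kappa=1-2\chi$ and $0<\chi<1/2$.
\item The teacher is {\it smooth} if $g$ is absolutely continuous, $|g(b)|<1$ for all $b$, and $\I_\infty=\av{g'(b)^2/(1-g(b)^2)}$ is finite. Logistic noise and Gaussian weight noise are of this kind.
\end{itemize}

Each example changes the student by $W{\bf S}/N$, where $W=\xi F$ and $F$ is the modulation function. Write
\[
R={\bf J}\cdot{\bf B},\qquad \rho=R/J=\cos\theta,\qquad \sigma=\sin\theta,\qquad \lambda=\rho^2/\sigma^2 .
\]
The generalization error is $e_g=\theta/\pi$, so $e_g\sim1/(\pi\sqrt\lambda)$ as $\rho\to1$. For $N\to\infty$ the order parameters obey the standard equations (Kinouchi and Caticha 1992; on self-averaging see Reents and Urbanczik 1998)
\begin{equation}
\dot R=\av{Wb},\qquad \frac{dJ^2}{d\alpha}=2J\av{Wh}+\av{W^2}.
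\label{ode}
\end{equation}
A dot denotes $d/d\alpha$. In the averages $b=\rho h+\sigma z$, with $h$ and $z$ independent standard Gaussians. All our statements concern solutions of (\ref{ode}) with $\rho(0)=0$ and $J(0)>0$. Multiplying $W$ and $J$ by the same positive constant leaves $\rho(\alpha)$ unchanged.

A {\it fixed rule} is a function $W(\xi,h)$ with $\av{W(\pm1,h)^2}<\infty$. These are the rules of the pool $(\xi,h)$. For any pool, $T_{\cal V}(\Lambda)$ is the infimum, over its rules and over $J(0)$, of the first time at which $\rho>0$ and $\lambda=\Lambda$. The rule may be tuned to $\Lambda$ and to $g$, so the lower bounds also hold when the noise level is visible. A star marks values at $\lambda=\Lambda$. The letters $c,C$ denote positive constants that do not depend on $\Lambda$.

Let $\gamma$ be the standard Gaussian density and $H(u)=\int_u^\infty\gamma$. Define
\[
g_\rho(h)=\av{\xi\,|\,h},\qquad
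d_\rho(h)=\frac{\av{\xi z\,|\,h}}{\sigma}=\int\frac1\sigma\,\gamma\Big(\frac{b-\rho h}{\sigma}\Big)\,dg(b)>0,
\]
where the last equality is an integration by parts. The mean $m=\av{d_\rho}=\av{\xi b}$ does not depend on $\rho$, and $0<m\le1$. The score and the Fisher information are
\[
\psi_\rho=\frac{\av{z\,|\,\xi,h}}{\sigma}=\frac{(\xi-g_\rho)\,d_\rho}{1-g_\rho^2},\qquad
\I(\lambda)=\av{\psi_\rho^2}=\Big\langle\frac{d_\rho^2}{1-g_\rho^2}\Big\rangle .
\]
The score is orthogonal to every function of $h$. A rule enters the dynamics through three averages,
\[
r=\av{Wb},\qquad s=\av{W\psi_\rho},\qquad v=\av{W^2},
\]
which satisfy
\begin{equation}
r=\rho\av{Wh}+\sigma^2s,\qquad r^2\le v,\qquad s^2\le\I\,v .
\label{cs}
\end{equation}
If $W=p(h)+\xi f(h)$, then $s=\av{fd_\rho}$. By dominated convergence, $\I$ and the three averages of a fixed rule are continuous in $\rho$ for $|\rho|<1$.

Put $J_\perp^2=J^2-R^2$ and $\eta=R/J_\perp^2$, so that $\lambda=\eta R$. The variable $\eta$ acts as a learning rate. Equations (\ref{ode}) and (\ref{cs}) give $dJ_\perp^2/d\alpha=v+2(r-s)/\eta$. Hence, for $\rho>0$,
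\begin{equation}
\dot R=r,\qquad \dot\lambda=2\eta s-\eta^2v,\qquad
\dot\eta=\frac{\eta}{R}\,(2s-r-\eta v).
\label{main}
\end{equation}
In polar form the same equations read
\begin{equation}
\dot\theta=-\frac{\sigma s}{J}+\frac{v\cot\theta}{2J^2},\qquad
\frac{\dot J}{J}=\frac{\av{Wh}}{J}+\frac{v}{2J^2}.
\label{polar}
\end{equation}
A fixed rule with $r>0$ never loses a level of $\lambda$ once it has reached it. Indeed, $2s\ge\lambda v/R$ at the first passage, and $R$ is larger afterwards.

\subsection{The Two Ends of the Path}

In this notation the known results quoted in the introduction are
\begin{equation}
T_\xi(\Lambda)=T_{\xi,\rho}(\Lambda)=\frac{\Lambda}{\I(0)},\qquad
T_{\xi,h,\rho}(\Lambda)=\int_0^\Lambda\frac{d\lambda}{\I(\lambda)} .
\label{ends}
\end{equation}
We recall the derivation. Maximizing over $\eta$ in (\ref{main}) gives, for any time dependence of the rule,
\begin{equation}
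\dot\lambda\le s^2/v\le\I(\lambda).
\label{speed}
\end{equation}
The rule $W=\sigma^2\psi_\rho$ has $\av{Wh}=0$ and $r=v=\sigma^4\I$. Thus $J^2=J(0)^2+R$, and as $J(0)\to0$ the time $\int dR/(\sigma^4\I)$ tends to $\int d\lambda/\I$.

If $h$ is hidden, then at each instant $W=p+\xi f$ with numbers $p$ and $f$. In that case $s=fm$ and $v\ge f^2(1-\av\xi^2)$, so $s^2/v\le m^2/(1-\av\xi^2)=\I(0)$. Hebb's rule $W=\xi-\av\xi$ gives $R=m\alpha$ and $J_\perp^2=J(0)^2+v\alpha$, and attains this bound as $J(0)\to0$.

\subsection{The Geometric Mean Law}

\statement{Theorem 1}{If the teacher is smooth or has a noise floor, then as $\Lambda\to\infty$
\[
T_{\xi,h}\asymp\frac{\Lambda}{\sqrt{\I(\Lambda)}},\qquad
T_{\xi,h,\rho}\asymp\frac{\Lambda}{\I(\Lambda)} .
\]
In particular $T_{\xi,h}\asymp\sqrt{T_\xi\,T_{\xi,h,\rho}}$.}

For smooth teachers this follows from Theorem 2 below, which is proved independently. For a noise floor we need three lemmas. The first expresses the competition between growing and turning.

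\statement{Lemma 1}{If a fixed rule first reaches $\Lambda$ at time $T$, then
\begin{equation}
\frac\Lambda T\le\Big(\max r\Big)\Big(\max\frac{2s-r}{v}\Big),
\label{key}
\end{equation}
where both maxima are over $0\le\rho\le\rho_*$ and are positive.}

{\it Proof.} Start at the last time before $T$ at which $R=0$. There $\eta=0$ as well. By (\ref{main}), $R(T)\le T\max r$, and a positive $\eta$ decreases whenever it exceeds the second maximum. Finally $\Lambda=\eta(T)R(T)$, with both factors positive. \done

The second lemma compares different accuracies. From now on $x=\sqrt{\lambda/\Lambda}$. For $\lambda\le\Lambda$ we have $x\le\sigma_*/\sigma$, because $\sigma^{-2}=1+\lambda$.

\statement{Lemma 2}{For $0\le\rho\le\rho_*$,
\[
c\,x\,\av{d_*^2}\le\av{d_\rho^2}\le\av{d_\rho d_*}\le\av{d_*^2}.
\]}

{\it Proof.} Let $\gamma_t$ be the density of two standard Gaussians with correlation $t$, and let $\Gamma(t)=\iint\gamma_t(b,b')\,dg(b)\,dg(b')$. Integration over $h$ gives $\av{d_\rho d_{\rho'}}=\Gamma(\rho\rho')$. By Mehler's expansion, $\Gamma$ is a power series with nonnegative coefficients, and $\Gamma(0)=m^2$. This gives the last two inequalities. Next,
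\[
\tilde\Gamma(t):=2\pi\sqrt{1-t^2}\,\Gamma(t)
=\iint e^{-\frac{(b-b')^2}{4(1-t)}}\;e^{-\frac{(b+b')^2}{4(1+t)}}\,dg(b)\,dg(b').
\]
The first exponential decreases with $t$. The $t$-derivative of the second is at most 1, and the total mass of $dg\,dg$ is at most 4. So for $0\le t\le t'<1$,
\[
\tilde\Gamma(t')\le\tilde\Gamma(t)+4(1-t)\le\Big(1+\frac{2}{\pi m^2}\Big)\tilde\Gamma(t).
\]
Take $t=\rho^2$ and $t'=\rho_*^2$, and use $1-t^2\le2\sigma^2$ and $1-t'^2\ge\sigma_*^2$. \done

The third lemma provides the algorithms. A Hebbian term makes the weights grow, while a second term turns them.

\statement{Lemma 3}{Let $\Lambda\ge1$ and $Z>0$. Suppose that $f(h)\ge0$, $\av{f^2}\le1$ and $\av{fd_\rho}\ge Zx$ for $0\le\rho\le\rho_*$. Then the rule
\[
W=\xi\Big(1+\frac m2f(h)\Big),\qquad J(0)=1,
\]
reaches $\Lambda$ by time $C\Lambda/Z$, where $C$ depends only on $m$.}

{\it Proof.} Up to the passage through $\Lambda$,
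\[
\frac m2\le r\le\frac{3m}2,\qquad v\le\frac94,\qquad s\ge m+\frac m2Zx .
\]
Thus $m\alpha/2\le R\le3m\alpha/2$ and $(2s-r)/v\ge2m/9$. By (\ref{ode}), $J(1)\le C$, so $\eta(1)\ge c$. The equation for $\eta$ keeps it above $\min(c,2m/9)$, and therefore $\lambda\ge c\alpha$ for $\alpha\ge1$. This settles the case $Z\le1$.

For $Z>1$ put $\alpha_0=9\Lambda/(m^2Z)$. Since $Z^2\le\av{d_*^2}\le1+\Lambda$, we have $\alpha_0\ge1$. For $\alpha\ge\alpha_0$ we have $\eta v\le mZx^2/2\le s$, and so $\dot\lambda/\lambda\ge s/R\ge Zx/(3\alpha)$. Equivalently,
\[
\frac{d}{d\alpha}\,\frac1x\le-\frac{Z}{6\alpha}.
\]
At $\alpha_0$ the bound $\lambda\ge c\alpha_0$ gives $1/x\le C\sqrt Z\le CZ$. Hence $x$ reaches 1 before the time $e^{6C}\alpha_0$. \done

{\it Proof of Theorem 1 for a noise floor.} Since $\av{d_\rho^2}\le\I\le\av{d_\rho^2}/(1-\kappa^2)$, Lemma 2 gives
\[
c\,x\,\I(\Lambda)\le\I(\lambda)\le C\,\I(\Lambda),\qquad \I(\Lambda)\ge m^2 .
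\]
Insertion in (\ref{ends}) gives the order of $T_{\xi,h,\rho}$.

Given $h$, each label has probability between $(1-\kappa)/2$ and $(1+\kappa)/2$. The values of $v$ at two overlaps therefore differ by at most the factor $(1+\kappa)/(1-\kappa)$, whatever the fixed rule. By (\ref{cs}) and (\ref{key}),
\begin{equation}
\frac\Lambda T\le\sqrt{\frac{1+\kappa}{1-\kappa}}\,\Big(2\sqrt{\I(\lambda_2)}+1\Big)\le C\sqrt{\I(\Lambda)},
\label{crude}
\end{equation}
where $\lambda_2$ is the point at which the second maximum is attained. For the converse, take $f=d_*/\av{d_*^2}^{1/2}$ in Lemma 3. By Lemma 2 we may choose $Z=c\av{d_*^2}^{1/2}\asymp\sqrt{\I(\Lambda)}$. \done

\subsection{Smooth Teachers}

\statement{Theorem 2}{For a smooth teacher $\I(\Lambda)\to\I_\infty$, $\Lambda/T_{\xi,h,\rho}\to\I_\infty$, and
\[
\frac{\Lambda}{T_{\xi,h}}\longrightarrow G=\frac{\sqrt{1+4\I_\infty}-1}{2}.
\]
Moreover $\I(0)<G<\I_\infty$.}

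Both inequalities in (\ref{order}) are therefore strict at high accuracy, and measuring performance speeds up learning by the factor $\I_\infty/G=1+G$.

{\it Proof.} The function $d^2/(1-g^2)$ is jointly convex in $(d,g)$, so $\I\le\I_\infty$ by Jensen's inequality. As $\rho\to1$, $d_\rho\to g'$ in mean square and $g_\rho\to g$ uniformly on compact sets. The contribution to $\I$ of each region $|h|\le M$ therefore converges to its contribution to $\I_\infty$. It follows that $\I\to\I_\infty$, and that the contribution of $|h|>M$ is small for large $M$ and $\rho$ near 1. The limit for $T_{\xi,h,\rho}$ follows from (\ref{ends}).

Since $G(1+G)=\I_\infty$, we have $G<\I_\infty$. The inequalities of Cauchy--Schwarz and Bessel give
\[
\I_\infty\ge\frac{m^2}{\av{1-g^2}}\ge\frac{m^2}{1-\av\xi^2-m^2}=\frac{\I(0)}{1-\I(0)}>\I(0)\,(1+\I(0)),
\]
so $G>\I(0)$. We shall also use the two-dimensional eigenvalue problem
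\begin{equation}
G=\max_{A_1^2+A_2^2\le1}A_1\big(2A_2\sqrt{\I_\infty}-A_1\big),
\label{eig}
\end{equation}
whose maximizer can be taken with $A_1,A_2>0$.

{\it Lower bound on the time.} Consider fixed rules that first reach $\Lambda\to\infty$ at times $T=O(\Lambda)$. Fix a small $\varepsilon>0$ and then a much smaller $\delta>0$. We work on the interval from the last passage through $\varepsilon\Lambda$ to $T$. By (\ref{cs}), $\dot\lambda\le2\I_\infty-\eta^2v/2$, so $\int\eta^2v\,d\alpha\le4\I_\infty T$. Introduce the clock $du=d\alpha/R$, and let $U$ be the length of the interval on this clock. Then
\begin{equation}
\int\sqrt v\,du=\int\frac{\eta\sqrt v}{\lambda}\,d\alpha\le\frac{2\sqrt{\I_\infty}\,T}{\varepsilon\Lambda}\le\frac C\varepsilon .
\label{budget}
\end{equation}

Choose $M$ so that $|h|>M$ contributes less than $\delta^2$ to $\av{h^2}$ and, for $\rho$ near 1, to $\I$. Let $\bar r,\bar s,\bar v$ be the three averages of $W\,1_{|h|\le M}$ at $\rho=1$, where the score is $\psi_1=(\xi-g)g'/(1-g^2)$. On $|h|\le M$ the label probabilities stay away from zero. So, by Cauchy--Schwarz and the convergence noted above, for large $\Lambda$ and uniformly in $W$,
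\[
|r-\bar r|\le2\delta\sqrt v,\qquad |s-\bar s|\le2\delta\sqrt v,\qquad v\ge(1-\delta)\bar v
\]
throughout the interval. By (\ref{budget}), the error $e=6\delta\sqrt v$ satisfies $\int e\,du\le\omega:=C\delta/\varepsilon$.

The equation for $\lambda$ gives $\ln(1/\varepsilon)\le2\bar sU+\omega$. Hence $\bar v>0$, and we rescale so that $\bar v=1$. Since $h$ and $\psi_1$ are orthogonal, $\bar r^2+\bar s^2/\I_\infty\le1$. Consequently
\[
U\ge\frac{\ln(1/\varepsilon)-\omega}{2\sqrt{\I_\infty}} .
\]
Also, the numbers $\zeta_1=\max(\bar r,0)$ and $\zeta_2=\max(2\bar s-\bar r,0)$ are bounded, and $\zeta_1\zeta_2\le G$ by (\ref{eig}).

At some point of the interval $R\le T/U$. Integrating $\dot R\le\zeta_1+(e/R)R$ from that point gives
\[
R(T)\le e^\omega\,T\,(\zeta_1+1/U).
\]
Furthermore $d\eta^{-1}/du\ge1-\delta-(\zeta_2+e)\eta^{-1}$, whence
\[
\frac1{\eta(T)}\ge(1-\delta)\,e^{-\omega}\int_0^Ue^{-\zeta_2u}\,du\ge\frac{(1-\delta)\,e^{-\omega}}{\zeta_2+1/U}.
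\]
Thus $\Lambda/T\le e^{2\omega}(\zeta_1+1/U)(\zeta_2+1/U)/(1-\delta)$. Letting $\Lambda\to\infty$, then $\delta\to0$, then $\varepsilon\to0$, gives $\limsup\Lambda/T\le G$.

{\it Upper bound on the time.} With the maximizer of (\ref{eig}), take
\[
W=A_1h+(\xi-g(h))f(h),
\]
where $f$ is $A_2g'/[(1-g^2)\sqrt{\I_\infty}]$ clipped to the range $[1/n,n]$. Then $s\ge m/n$, and $r,s,v$ are continuous up to $\rho=1$. There they tend to $A_1$, $A_2\sqrt{\I_\infty}$ and $1$ as $n\to\infty$. Fix a large $n$. We can choose $\lambda_0$ and $\eta_0$ so that, over $\lambda\ge\lambda_0$, both $r$ and $2s-r$ are bounded away from zero and
\[
\sup\frac{2s-r}{v}<\eta_0<\inf\frac{2s}{v}.
\]

While $\lambda\le\lambda_0$ and $J$ is large, (\ref{polar}) gives $\dot\theta\le-c/J$ and $|d\ln J/d\theta|\le C$. So if $J(0)$ is large, $J$ stays comparable to $J(0)$, and $\lambda_0$ is reached in finite time with $\eta<\eta_0$. From then on (\ref{main}) keeps $\eta$ below $\eta_0$ and away from zero, and $\dot\lambda\ge c$. Hence $\rho\to1$ and $R\sim A_1\alpha$. As $\int\eta\,d\alpha/R$ diverges, $\eta$ tends to the value of $(2s-r)/v$ at $\rho=1$. Therefore $\lambda/\alpha$ tends to the value of $r(2s-r)/v$ there, which approaches $G$ as $n\to\infty$. \done

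\subsection{Output Noise}

For $g=\kappa\sgn b$, put $k=\sqrt\lambda$ and $E(u)=1-2H(u)$. Then
\begin{equation}
g_\rho(h)=\kappa E(kh),\qquad d_\rho(h)=2\kappa\sqrt{1+k^2}\,\gamma(kh),
\label{flip}
\end{equation}
and the substitution $u=kh$ gives
\begin{equation}
\I(\lambda)\sim I_\chi\sqrt\lambda,\qquad
I_\chi=\frac{4\kappa^2}{\sqrt{2\pi}}\int_{-\infty}^\infty\frac{\gamma(u)^2\,du}{1-\kappa^2E(u)^2}.
\label{Ichi}
\end{equation}
These formulas also hold for $\chi=0$. For $\chi>0$, Theorem 1 gives $T_{\xi,h}\asymp\Lambda^{3/4}$, which is the exponent $2/3$. We now turn to the coefficient.

\statement{Theorem 3}{For output noise let $\beta=2\kappa^2/[\pi(1-\kappa^2)]$. Then
\[
T_{\xi,h}\ge(1-o(1))\,\min(1,\beta^{-1/2})\,\frac{\Lambda^{3/4}}{\sqrt{I_\chi}} .
\]
If $\beta\le1$, that is if $\chi\ge\frac12\big(1-\sqrt{\pi/(\pi+2)}\big)=0.109\ldots$, then $T_{\xi,h}\sim\Lambda^{3/4}/\sqrt{I_\chi}$.}

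{\it Proof. Lower bound.} Consider fixed rules with $T=O(\Lambda^{3/4})$. Let the two maxima in (\ref{key}) be attained at $\rho_1$ and $\rho_2$, and in this part of the proof let the subscripts 1 and 2 refer to these overlaps. By (\ref{crude}), $\lambda_2\to\infty$. Write $W=p(h)+(\xi-g_2(h))f(h)$ and rescale so that
\[
v_2=\av{p^2}+\av{(1-g_2^2)f^2}=1 .
\]
Split $f=f_{\rm in}+f_{\rm out}$ according to whether $|h|\le\sqrt{\sigma_2}$ or not, and put $A^2=\av{(1-g_2^2)f_{\rm in}^2}$. By (\ref{flip}), $d_2\to0$ uniformly on the outer region. Hence $s_2\le A\sqrt{\I(\lambda_2)}+o(1)$.

At the other overlap, $r_1=\rho_1\av{ph}+\av{fq}$, where
\[
q(h)=\kappa\Big[\av{\,|\rho_1h+\sigma_1z|\,}_z-\rho_1|h|\Big]+\rho_1\big[\kappa|h|-hg_2(h)\big].
\]
The first bracket lies between 0 and $\sigma_1\sqrt{2/\pi}$. The second tends to zero in mean square. The inner region has vanishing probability and $\av{f^2}$ is bounded, so
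\begin{align*}
r_1&\le\rho_1\av{p^2}^{1/2}+\sigma_1\sqrt\beta\,\big[(1-\kappa^2)\av{f_{\rm out}^2}\big]^{1/2}+o(1)\\
&\le\max(1,\sqrt\beta)\sqrt{1-A^2}+o(1).
\end{align*}
Now use (\ref{key}) with $|r_2|\le1$, $2A\sqrt{1-A^2}\le1$ and $\I(\lambda_2)\le(1+o(1))I_\chi\sqrt\Lambda$.

{\it Upper bound.} The bound just found is reached at $A^2=1/2$, when half the variance goes to growth and half to turning. Fix $\varepsilon>0$ and a much smaller $\delta>0$, and take
\[
W=h+\frac{\psi_*(\xi,h)}{\sqrt{\I_*}}+\delta\,\xi\,|h|^{-1/4},\qquad J(0)=1 .
\]
The last term serves only the early part of the learning. We claim that, for large $\Lambda$ and $0\le\rho\le\rho_*$,
\begin{gather}
\rho+c\delta\le r\le1+C\delta,\qquad s\ge c\delta(1+\lambda)^{1/8}+x\sqrt{\I_*},\nonumber\\
v\le4-2x+C\delta\le\frac2x\,(1+C\delta).
\label{three}
\end{gather}

Write $\psi_*=(\xi-g_*)f_*$ with $f_*=d_*/(1-g_*^2)$. Since $\av{f_*(1+|h|)}$ is bounded, the middle term of $W$ contributes $o(1)$ to $r$, and its product with $h$ has average $o(1)$. This gives the bounds on $r$. The bound on $s$ follows from (\ref{flip}), which shows that $d_\rho\ge xd_*$ pointwise and that $\av{|h|^{-1/4}d_\rho}$ is a constant times $(1+\lambda)^{1/8}$.

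For $v$, concavity of $E$ on the positive axis gives $g_\rho/g_*\ge x$. At overlap $\rho$, therefore,
\[
\av{\psi_*^2}=\I_*+2\av{f_*^2g_*(g_*-g_\rho)}\le\I_*+2(1-x)\av{f_*^2g_*^2}.
\]
It remains to show that $\av{f_*^2g_*^2}\le\I_*$. With $y=g_*(h)$ as integration variable,
\[
\av{f_*^2g_*^2}-\I_*=\frac2{\rho_*}\int_0^\kappa\gamma(h)\,d_*(h)\,\frac{2y^2-1}{(1-y^2)^2}\,dy .
\]
The weight $\gamma d_*$ is positive and decreases with $y$. The last factor has the primitive $y/[2(1-y^2)]-\frac32\,{\rm artanh}\,y$, which vanishes at 0 and is nonpositive for $0\le y\le\sqrt{2/3}$. As $\kappa^2\le\pi/(\pi+2)<2/3$, integration by parts shows that the integral is nonpositive. This proves (\ref{three}).

In the rest of the proof the constants may depend on $\varepsilon$ and $\delta$, and all statements hold up to the passage through $\Lambda$. By (\ref{three}), $R\asymp\alpha$, and there is a constant $\lambda_0$ above which $2s-r\ge1$. After a constant time, at which $\lambda\ge R^2/J^2\ge c$, we have $\dot\lambda/\lambda=(2s-\lambda v/R)/R\ge c/\alpha$ whenever $\lambda\le\lambda_0$. So $\lambda$ stays above $\lambda_0$ from a later constant time on. The equation for $\eta$ then gives $\eta\ge c$, and thus $\lambda\ge c\alpha$.

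Put $\alpha_0=(1+\varepsilon)\Lambda/\sqrt{\I_*}$. For $\alpha\ge\alpha_0$ we now have $(1-o(1))\alpha\le R\le2\alpha$, and at $\alpha_0$ we have $1/x\le C\I_*^{1/4}$. Since $\delta$ is small compared with $\varepsilon$, (\ref{three}) gives $2s-\eta v\ge cx\sqrt{\I_*}$, that is
\[
\frac d{d\alpha}\,\frac1x\le-\frac{c\sqrt{\I_*}}{\alpha}.
\]
Hence $\Lambda$ is reached by the time $\alpha_0\exp(C\I_*^{-1/4})=(1+o(1))\alpha_0$. Finally let $\varepsilon\to0$. \done

\subsection{Annealing and the Scale of Surprise}

So far a rule could be tuned to its target. We now ask what a single rule can do at all accuracies. We also admit {\it annealed rules} $a(\alpha)W(\xi,h)$. Along a trajectory these include every overall gain that depends on age, on $J$ or on $\rho$. Let $T(k)$ be the first time at which $\cot\theta=k$.

\statement{Theorem 4}{For output noise and a nondecreasing function $L(k)\ge1$, the following are equivalent:
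\begin{itemize}
\item[(i)] $\int_1^\infty dk/[kL(k)]<\infty$;
\item[(ii)] some fixed rule has $T(k)=O\big(k^{3/2}L(k)^{1/2}\big)$;
\item[(iii)] some annealed rule has $T(k)=O\big(kL(k)\big)$.
\end{itemize}}

For instance, a fixed rule can have $e_g=O(\alpha^{-2/3}(\ln\alpha)^{p/3})$, and an annealed rule $e_g=O(\alpha^{-1}(\ln\alpha)^{p})$, if and only if $p>1$. In particular no annealed rule has $e_g=O(1/\alpha)$. Caticha and Kinouchi (1997) held that performance is needed above all to set the scale on which surprises are judged. The theorem shows that the optimal rate cannot be had without it.

{\it Proof.} Constants here may depend on the rule. For nonzero $W=p+\xi f$, the variance $v$ is bounded above and below. By (\ref{flip}),
\[
\frac{s(k)}{2\kappa\sqrt{1+k^2}}=\int\gamma(u)\,\frac{(f\gamma)(u/k)}{k}\,du .
\]
The norm of $(f\gamma)(u/k)/k$ in $L^2(dk)$ is at most $C|u|^{-1/2}$. Minkowski's integral inequality, used as in the standard proof of Hardy's inequality, gives
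\begin{equation}
\int_1^\infty\frac{s(k)^2}{k^2}\,dk<\infty .
\label{hardy}
\end{equation}
A fixed function thus has a finite sensitivity to share among all scales of $h$.

Assume (ii). At time $T(k)$ we have $\dot\lambda\ge0$, so $2s\ge k^2v/R$, while $R\le CT(k)$. Hence $s(k)^2\ge ck/L(k)$, and (\ref{hardy}) gives (i).

Assume (iii). The ratio $s^2/v$ does not depend on the gain, so (\ref{speed}) gives $\dot k\le Cs(k)^2/k$, with $s$ computed for $W$. By Cauchy--Schwarz,
\[
T(2k)\ge c\int_k^{2k}\frac{l\,dl}{s(l)^2}\ge ck\Big/\int_k^{2k}\frac{s(l)^2}{l^2}\,dl .
\]
Taking $k=2^j$ and summing with (\ref{hardy}) gives $\sum_j1/L(2^j)<\infty$, which is (i).

Assume (i). Let $f(h)$ be proportional to $[\,|h|\,L(1/|h|)]^{-1/2}$ for $|h|\le1$, and zero elsewhere. By (i) it can be normalized to $\av{f^2}=1$. For $k\ge2$, the region $1/k\le h\le2/k$ gives $\av{fd_\rho}\ge c\sqrt{k/L(k)}$. For $k\le2$ we have $\av{fd_\rho}\ge c$. So Lemma 3 applies to this one rule for every target $k_*\ge2$, with $Z=c\sqrt{k_*/L(k_*)}$. This is (ii).

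For (iii), run the same rule until $k=2$, and then use the gain $a=s/(\eta v)$. This gives $\dot\lambda=s^2/v$, hence $\dot k\ge c/L(k)$. The remaining equation, $\dot R=Rsr/(\lambda v)$, keeps $R$ positive and finite. \done

\subsection{The Noiseless Teacher}

Without noise a rule can fall silent on correctly classified examples. Its variance then vanishes with the error, and the law (\ref{law}) no longer applies. The AdaTron rule, $W=-h$ for $\xi h<0$ and $W=0$ otherwise, works in this way (Biehl and Riegler 1994). With the best learning rate proportional to $J$ it has $e_g\sim4/(3\alpha)$ (see Inoue and Nishimori 1997). We show that no function of label and field does better.

\statement{Theorem 5}{For $g=\sgn b$, every fixed rule has $\limsup_{\alpha\to\infty}\alpha\,e_g\ge4/3$. The AdaTron rule, with a suitable $J(0)$, has $\alpha\,e_g\to4/3$.}

The coefficient of the full pool is the known $2/(\pi I_0)\approx0.88$.

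{\it Proof.} Suppose that $\limsup\alpha e_g=C_0<\infty$, so that $T(k)\le(\pi C_0+o(1))k$. If $v$ did not vanish at $\rho=1$, it would be bounded above and below on $[0,1]$. Lemma 1 and (\ref{Ichi}) would then give $T(k)\ge ck^{3/2}$. So $W=0$ almost everywhere on $\xi h>0$.

Next we show that $J$ converges. In polar coordinates $\av{h^2\,1_{\xi h<0}}=(\theta-\sin\theta\cos\theta)/\pi$. With (\ref{cs}) and (\ref{Ichi}), this bounds both $|\av{Wh}|$ and $\sigma^2|s|$ by $C\sigma^{3/2}\sqrt v$. At late times, therefore,
\[
\frac{\dot\rho}{\rho}=\frac{\sigma^2s}{\rho J}-\frac v{2J^2}\le C\sigma^3-\frac{v}{4J^2}.
\]
As $\sigma=O(1/\alpha)$, the function $v/J^2$ is integrable. By (\ref{polar}) so is $\dot J/J$. Thus $J$ has a finite positive limit, which we rescale to 1.

For $y>0$ put $w(y)=|W(1,-y)-W(-1,y)|/2$. Then
\[
|s|\le2\sqrt{1+k^2}\int_0^\infty w\,\gamma(y)\gamma(ky)\,dy,\qquad
v\ge2\int_0^\infty w^2\,\gamma(y)H(ky)\,dy .
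\]
Now $\dot k=ks/R-k^3v/(2R^2)$ and $R\to1$. Given $\delta>0$, from the first passage through some $k_0$ onwards,
\[
\dot k\le D(k):=\int_0^\infty\gamma(y)\Big[2(1+\delta)k^2w\,\gamma(ky)-(1-\delta)k^3w^2H(ky)\Big]dy .
\]
Integrate over scales, and then maximize over $w$ separately at each $y$. This yields
\begin{gather*}
\int_{k_0}^K D(k)\,\frac{dk}k\le\frac{(1+\delta)^2}{1-\delta}\int_0^\infty\gamma(y)\,\Omega(k_0y,Ky)\,\frac{dy}y,\\
\Omega(p,q)=\Big(\int_p^qu\,\gamma(u)\,du\Big)^2\Big/\int_p^qu^2H(u)\,du .
\end{gather*}
By Cauchy--Schwarz, $\Omega(p,q)\le\int_p^q\gamma^2/H\le C\min(1,q)$. So the regions $y<1/K$ and $y>1$ contribute $O(1)$. As $p\to0$ and $q\to\infty$, $\Omega\to3\gamma(0)/2$. The integral over $y$ is therefore $(3/(4\pi)+o(1))\ln K$.

On the other hand, every level above $k_0$ is crossed, so $D\ge0$ there and $\int_{k_0}^kdl/D(l)\le T(k)$. Integration by parts gives $\int_{k_0}^Kdk/(kD)\le(\pi C_0+o(1))\ln K$. The product of $\int D\,dk/k$ and $\int dk/(kD)$ is at least $\ln^2(K/k_0)$. Letting $K\to\infty$ and $\delta\to0$ gives $3C_0/4\ge1$.

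For AdaTron, $s=\sigma/\pi$ and $v=-\av{Wh}=(\theta-\sin\theta\cos\theta)/\pi$. By (\ref{polar}), $\dot J=-v\,(J-\frac12)/J$, and for $J>\frac12$
\[
-\pi J\dot\theta\ge1-\theta\cot\theta\ge\theta^2/3 .
\]
Thus $\theta$ decreases to 0, and $d\ln(J-\frac12)/d\theta$ is uniformly bounded. The limit of $J$ is then a continuous function of $J(0)$, which maps $(\frac12,\infty)$ onto itself. Choose $J(0)$ so that the limit is $2/3$. Then $\dot\theta\sim-3\theta^2/(4\pi)$, that is $e_g\sim4/(3\alpha)$. \done

\section{Some Consequences for Time Ordering}

\subsection{Disclaimer}

The theorems concern Gaussian inputs and a stationary teacher, with $N\to\infty$ taken before $\alpha\to\infty$. For output noise below the threshold of Theorem 3 we have the exponent and a bound on the coefficient, but not its value. Theorem 5 concerns one rule used at all ages, and does not cover noiseless rules tuned to a given lifetime. No biological claim is tested here.

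As in Caticha and Kinouchi (1997), the field $h$ is normalized. A rule allowed to read $J$ freely belongs to the last stage, since $J$ tracks $\rho$ under the optimal rule. Weight decay and normalization only rescale ${\bf J}$. They amount to annealing, and fall under Theorem 4.

\subsection{Examples}

The first example shows how the value of each step depends on the sharpness of the environment. Let $g=\kappa\sgn(b)\min(1,|b|^\nu)$, with $0<\kappa<1$ and $0<\nu<1/2$. Rescaling $b$ and $b'$ by $\sigma$ in the integral for $\tilde\Gamma$ gives $\I\asymp\lambda^{1/2-\nu}$. By Theorem 1 the learning exponents of the three stages are
\[
\frac12,\qquad\frac2{3+2\nu},\qquad\frac1{1+2\nu}.
\]
The middle one is the harmonic mean of the other two. Here each step brings an unbounded gain as the required accuracy grows. For a smooth teacher the gains stay finite.

Second, surprise can be divided into two parts. The sign of $h$ tells the student whether it disagreed with the label, and $|h|$ tells it how sure it was. Under output noise,
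\[
T_{\xi,\sgn h}\asymp T_{\xi,\sgn h,\rho}\asymp\Lambda,\qquad
T_{\xi,|h|}\asymp\Lambda^{3/4},\qquad T_{\xi,|h|,\rho}\asymp\Lambda^{1/2}.
\]
Indeed, a rule that sees only $\xi$ and $\sgn h$ takes four values, each with probability at least $\chi/2$. So $s^2\le Cv$, and (\ref{speed}) gives the first statement. The rule used for Theorem 1 has an even $f$, which gives the second. For the third, follow Hebb's rule up to $\lambda=1$ and then use $\xi d_\rho(h)$ with the gain $s/(\eta v)$, which is a function of $\rho$ along the trajectory. Then $\dot\lambda=\av{d_\rho^2}\asymp\sqrt\lambda$. The matching lower bounds are inherited from the larger pools. At the level of exponents, it is thus the student's confidence that makes performance worth measuring. The error signal alone does not.

Finally, the three exponents survive the addition of a hidden layer. Take a tree committee machine (Copelli and Caticha 1995) with a fixed odd number of branches and output noise. Allow the rule of each branch to see all the fields, or all the overlaps, whenever these are in the pool, and require every branch to reach $\Lambda$. Equations (\ref{main}) hold for branch $j$, with $s_j=\av{W_jz_j}/\sigma_j$.

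Given the other teacher fields, the mean label is affine in $\sgn b_j$, with slope at most $\kappa$. So the mean of $\xi z_j/\sigma_j$, given all student fields, is bounded by the function $d_{\rho_j}(h_j)$ of (\ref{flip}). This gives $s_j^2\le Cv_j\sqrt{1+\lambda_j}$, and $s_j^2\le Cv_j$ if the fields are hidden. The variance of a fixed rule again changes by at most the factor $(1+\kappa)/(1-\kappa)$. Then (\ref{speed}) and Lemma 1, with maxima taken along the trajectory, give lower bounds of order $\Lambda$, $\Lambda$, $\Lambda^{3/4}$ and $\Lambda^{1/2}$ for the four pools of (\ref{order}). They are attained, because a branch that ignores the others faces a perceptron teacher with output noise at a rate between $\chi$ and $1/2$, and strictly below $1/2$. Whether the same holds for fully connected machines is left open.

\bigskip
\small
\noindent{\bf REFERENCES}
\begin{itemize}
\item[] Barkai N., Seung H. S. and Sompolinsky H., in {\em Advances in Neural Information Processing Systems\/} {\bf 7} 303 (1995).
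\item[] Biehl M. and Riegler P., {\em Europhys. Lett.\/} {\bf 28} 525 (1994).
\item[] Biehl M., Riegler P. and Stechert M., {\em Phys. Rev. E\/} {\bf 52} R4624 (1995).
\item[] Caticha N. and Kinouchi O., {\em Time ordering in the evolution of information processing and modulation systems}, arXiv:cond-mat/9706112 (1997).
\item[] Caticha N. and Neirotti J. P., {\em The evolution of learning systems: to Bayes or not to be}, AIP Conf. Proc. {\bf 872} (2006).
\item[] Copelli M. and Caticha N., {\em J. Phys. A: Math. Gen.\/} {\bf 28} 1615 (1995).
\item[] Copelli M., Kinouchi O. and Caticha N., {\em Phys. Rev. E\/} {\bf 53} 6341 (1996).
\item[] Inoue J. and Nishimori H., {\em Phys. Rev. E\/} {\bf 55} 4544 (1997).
\item[] Kinouchi O. and Caticha N., {\em J. Phys. A: Math. Gen.\/} {\bf 25} 6243 (1992).
\item[] K\"uhn M., Thelge Y. and Rosenow B., {\em A boundary-layer mechanism for one-third scaling in online softmax classification}, arXiv:2605.22341 (2026).
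\item[] Mace C. W. H. and Coolen A. C. C., {\em Statistics and Computing\/} {\bf 8} 55 (1998).
\item[] Neirotti J. P. and Caticha N., {\em Phys. Rev. E\/} {\bf 67} 041912 (2003).
\item[] Opper M., {\em Phys. Rev. Lett.\/} {\bf 77} 4671 (1996).
\item[] Reents G. and Urbanczik R., {\em Phys. Rev. Lett.\/} {\bf 80} 5445 (1998).
\item[] Vallet F., {\em Europhys. Lett.\/} {\bf 8} 747 (1989).
\item[] Van den Broeck C. and Reimann P., {\em Phys. Rev. Lett.\/} {\bf 76} 2188 (1996).
\end{itemize}

\end{document}
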